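\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{LISA Data Analysis using Exact Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laser Interferometer Space Antenna (LISA) will record thousands of overlapping galactic binaries, whose number and parameters have to be inferred together. Markov Chain Monte Carlo methods were introduced for this task with the expectation that their cost would be proportional to the number of sources, but their convergence is still judged empirically. Here we prove that the global fit has a solution of linear cost in the standard band-limited signal model. We construct an algorithm that returns exact, independent draws from the full trans-dimensional posterior. Its mean running time is linear in the width of the band and polynomial in the signal-to-noise ratio, at any fixed source density and with no condition on source separation. The key step is a proof that posterior correlations decay exponentially with frequency separation. For Poisson populations our bound on the decay length depends only on the source density, and is optimal up to a factor that approaches two at high density. The same methods give guaranteed upper and lower limits on Bayes factors for the number of sources. The results are analytic, and the constant in the running time is far too large for direct use.
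\end{abstract}

\maketitle

\section{Introduction}

Most of the signals seen by LISA~\cite{lisa} will come from compact binaries in our galaxy. Each occupies a narrow range of frequencies, but neighboring signals overlap, so an error in the fit to one source can be passed to the next, and from there along the band. The quantity we are after is therefore a joint posterior distribution for some $10^4$ sources, whose number is itself unknown.

Cornish and Crowder~\cite{cc} made the first attack on simulated LISA data with Markov Chain Monte Carlo (MCMC) methods. They fitted up to ten binaries in one hundred frequency bins, chose the number of sources using the Laplace approximation, and argued that the cost of their search is linear in the number of sources. They also found chains that stayed at a secondary mode for hundreds of thousands of steps, and they asked what the theoretical limits of the analysis might be.

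Practice has since moved a long way. Full galaxies have been analyzed window by window~\cite{bam,litt}, reversible jump moves~\cite{green,um} have become standard~\cite{gbmcmc}, and several global fit pipelines exist~\cite{glass,erebor,strub,deng}. The latest additions include sequential Monte Carlo~\cite{smc}, continuous time birth-death samplers~\cite{samsara}, learned proposals~\cite{edel} and neural posteriors~\cite{flow,slot}. To our knowledge none of these has a bound on the time needed to reach the posterior, and there is no bound on the error made by cutting the band into windows.

Rigorous results from other fields do not close the gap. For chains of $K$ continuous variables there are exact samplers of cost $O(K^2)$~\cite{ldl} and $O(K^3)$~\cite{ers}. Their regularity conditions are usually verified through the ratio of the largest to the smallest local likelihood, which in our case is exponential in the squared signal-to-noise ratio (SNR). A recent exact sampler~\cite{chan} requires scalar states and log-concave likelihoods. Linear time exact samplers exist for finite spin systems~\cite{fgy} and for repulsive point processes~\cite{agpp}, and both take decay of correlations as a hypothesis. Samplers for sparse regression that work at any SNR~\cite{kstz} rely on nearly orthogonal templates.

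Here we show that the galactic binary posterior can be sampled exactly, at a mean cost that is linear in the number of sources at fixed density and polynomial in the SNR. Linear scaling cannot be improved, as the data have to be read. We prove the decay of correlations that this requires, at a rate that does not deteriorate as the sources get louder.

The model and the two main results are stated in \S\ref{cocktail}. A simple exact sampler, with very poor scaling, is described in \S\ref{basic}. The range of source confusion is bounded in \S\ref{range}. In \S\ref{bracket} that bound is used to bracket posterior probabilities by local calculations, and in \S\ref{merge} the brackets are used to build the linear time sampler. Bayes factors are treated in \S\ref{bayes}, and the limitations of the work in \S\ref{conclude}.

\section{The Cocktail Party Problem}\label{cocktail}

We whiten the Fourier coefficients of the data channels and split them into blocks $s_0,\dots,s_K$, each at least as wide as a signal. As in Ref.~\cite{cc}, a signal is taken to have limited bandwidth. The sources can then be sorted by frequency into $K$ cells, so that a source in cell $k$ contributes only to blocks $k-1$ and $k$. Let $x_k$ be the catalog for cell $k$, consisting of the number of sources $N_k$ and their parameters. Then
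\begin{equation}\label{model}
s_k=u_k(x_k)+v_{k+1}(x_{k+1})+n_k ,
\end{equation}
where $v_k$ and $u_k$ are the lower and upper parts of the summed waveforms in cell $k$, $n_k$ is the noise, and $x_0=x_{K+1}=\emptyset$ are empty. At fixed density the mean number of sources is proportional to $K$.

We use two sets of assumptions.

(A) The cells are independent under the prior $p=\prod_k p_k$. Given $N_k$, the sources in cell $k$ are independent draws from a common distribution. The $n_k$ are independent of each other and of the sources, and have densities $\phi_k$.

(B) Each block holds at most $W$ real numbers, and the noise is Gaussian with unit covariance. Each cell holds at most $N_*$ sources. A source has $d$ parameters, scaled so that $\vec\lambda\in[0,1]^d$, and its waveform satisfies
\begin{equation}\label{lip}
|h(\vec\lambda)|\le\rho,\quad
|h(\vec\lambda)-h(\vec\lambda')|\le\Lambda\rho\,\max_i|\lambda^i-\lambda'^i| ,
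\end{equation}
with $\rho,\Lambda\ge1$. The single source prior can be integrated and sampled on coordinate boxes, as a uniform prior can.

Thus $\rho$ is the largest SNR allowed, and $\Lambda$ measures the smoothness of the waveforms. A cell has at most $D=dN_*$ parameters, and the signal in a block has norm at most $R=2N_*\rho$. Cost is counted in operations on real numbers, random draws, box integrals and waveform evaluations.

The prior on $N_k$ enters through a number $\gamma\in(0,1)$. We cover three choices.
\begin{itemize}
\item {\em Poisson} with mean $\nu$ has $\gamma=e^{-2\nu}$. If it is truncated at $N_*$, removing probability $\vartheta<e^{-2\nu}$, then $\gamma=e^{-2\nu}-\vartheta$.
\item {\em Geometric}, $p(N)\propto[\nu/(1+\nu)]^N$, has $\gamma=1/(1+2\nu)$, whether or not it is truncated.
\item {\em Flat} on $0,\dots,N_*$ requires (B). Suppose that the contribution of one source to each of its two blocks has prior variance at least $\sigma^2$ along some direction. Then $\gamma=1/(5q)$, where $q$ is the least multiple of $N_*+1$ with $q\ge30R^2/\sigma^2$.
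\end{itemize}
In each case $\gamma$ is unchanged when all sources are made louder by a common factor, and a cell is empty with probability at least $\gamma$. If the cells have different priors we take the smallest $\gamma$. The examples in Ref.~\cite{cc} correspond to $\nu\simeq1$. We define
\begin{equation}\label{beta}
\xi=\frac{4}{\gamma^2},\qquad \beta(\ell)=\frac4\gamma\,e^{-(\ell-1)/\xi}.
\end{equation}

Angle brackets denote an average over sources drawn from the prior and over the noise. Distributions are compared using the total variation distance $\Delta[P,P']=\sup_H|P(H)-P'(H)|$. The data lying between cells $a$ and $b$ are written $S_{ab}=(s_a,\dots,s_{b-1})$.

{\bf Result 1.} {\em Assume (A) and one of the three priors. Let $x_I$ be the catalog for cells $c,\dots,c'$, and pad this range by $\ell\ge1$ cells, setting $a=\max(0,c-\ell)$ and $b=\min(K+1,c'+\ell)$. Then}
\begin{equation}\label{res1}
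\big\langle\Delta[\,p(x_I|s),\,p(x_I|S_{ab})\,]\big\rangle\le2\beta(\ell).
\end{equation}

{\bf Result 2.} {\em Assume (B) as well. For every data set the algorithm of \S\ref{merge} halts with probability one and returns an exact draw from $p(x_1,\dots,x_K|s)$. Its cost, averaged over the data and its own random choices, is at most $CK$, where}
\begin{equation}\label{res2}
C=\Omega^{O(D)},\qquad \Omega=2\Lambda\rho WD/\gamma .
\end{equation}
All constants hidden by $O(\cdot)$ in this paper are absolute.

\section{Template Grids and Rejection}\label{basic}

Under (B) the posterior has a density with respect to the prior that is proportional to $\prod_k g_k(x_k,x_{k+1})$, where
\begin{equation}
\ln g_k=s_k\cdot h_k-\tfrac12|h_k|^2
\end{equation}
and $h_k=u_k(x_k)+v_{k+1}(x_{k+1})$. We have
\begin{equation}\label{Ek}
|\ln g_k|\le E_k\equiv R\,(|s_k|+R).
\end{equation}
Consider a window with end cells $l<r$, and put $G=\prod_{k=l}^{r-1}g_k$. Divide the parameter cube into $Q^d$ equal boxes, and let $\hat G$ be the value of $G$ when every source, including those in the end cells, is moved to the center of its box. By (\ref{lip}) this changes $h_k$ by at most $\Lambda R/Q$, and so changes $\ln g_k$ by at most $\Lambda E_k/Q$. For a tolerance $0<\eta\le1$ we choose
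\begin{equation}\label{Q}
Q=\Big\lceil\frac\Lambda\eta\sum_{k=l}^{r-1}E_k\Big\rceil ,
\end{equation}
which ensures that, for every catalog,
\begin{equation}\label{round}
e^{-\eta}\le G/\hat G\le e^{\eta}.
\end{equation}

A cell has $M\le(2Q)^D$ rounded catalogs, so integrals of $\hat G$ against the prior are products of $M\times M$ matrices. We can also draw exactly from the density proportional to $\hat G$. The boxes are chosen by the usual forward-backward recursion (see, for example, Ref.~\cite{ers}), and each source is then drawn from the prior within its box.

Taking the window to be the whole band, and accepting a draw with probability $e^{-\eta}G/\hat G$, gives an exact sampler. However, (\ref{Q}) then makes $Q$ proportional to $K$, and the cost grows as $K^{2D+1}$. To do better we need short windows, which means knowing how far the influence of a source extends.

\section{The Range of Source Confusion}\label{range}

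The standard tool for such questions is Birkhoff's contraction of positive kernels~\cite{az}. Applied to (\ref{Ek}), it gives a range that is exponential in $\rho^2$. Nothing better holds for general chains in which each observation couples two neighbors, since at zero noise such a chain may never forget its boundary~\cite{kaijser,bcl}. We will use the extra fact that the signal is a sum of a random number of independent terms.

\subsection{A contraction inequality}

Let $\mu$ be a finite signed measure on catalogs for cell $k$. Observing $s_k=y$ turns it into a signed measure on catalogs $x'$ for cell $k+1$:
\begin{align}
(T_y\mu)(dx')&=p_{k+1}(dx')\,\tau\big(y-v_{k+1}(x')\big),\nonumber\\
\tau(z)&=\int\phi_k\big(z-u_k(x)\big)\,\mu(dx).
\end{align}
Write $|\mu_\pm|$ for the masses of the positive and negative parts of $\mu$, and define $\Psi(\mu)=\sqrt{|\mu_+||\mu_-|}$. We claim that
\begin{equation}\label{contract}
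\int\Psi(T_y\mu)\,dy\le\kappa\,\Psi(\mu),\qquad\kappa=\sqrt{1-\gamma^2}.
\end{equation}

The positive and negative parts $\tau_\pm$ of $\tau$ have integrals $m_\pm\le|\mu_\pm|$. If either integral vanishes the left side of (\ref{contract}) is zero, so suppose that neither does. Let $A$ denote convolution with the prior distribution of $v_{k+1}$. The two parts of $T_y\mu$ have masses $(A\tau_\pm)(y)$. In terms of the probability densities $P_\pm=A\tau_\pm/m_\pm$,
\begin{equation}\label{aff}
\int\Psi(T_y\mu)\,dy=\sqrt{m_+m_-}\int\sqrt{P_+P_-}\,dy .
\end{equation}
Writing $P_+-P_-$ as a difference of squares and using the Cauchy-Schwarz inequality gives
\begin{equation}
\|P_+-P_-\|_1^2\le4-4\Big(\int\sqrt{P_+P_-}\,dy\Big)^2 .
\end{equation}
Now $P_+-P_-=A\psi$, where $\psi=\tau_+/m_+-\tau_-/m_-$. It is therefore enough to show that
\begin{equation}\label{sep}
\|A\psi\|_1\ge2\gamma .
\end{equation}

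Since $\tau_+$ and $\tau_-$ are nonzero on disjoint sets, $\|\psi\|_1=2$. Let $J$ denote convolution with the distribution of one source's contribution to the block, and let $\Phi(z)=\sum_Np(N)z^N$. Signals add, so $A=\Phi(J)$. Suppose that $1/\Phi(z)=\sum_jc_jz^j$ with $\sum_j|c_j|\le1/\gamma$. As $J$ does not increase the $L^1$ norm, $A$ has the inverse $\sum_jc_jJ^j$, of norm at most $1/\gamma$, and (\ref{sep}) follows. Series inversions of this kind are familiar from the statistics of random sums~\cite{bg}.

For the Poisson prior $1/\Phi=e^{\nu-\nu z}$, and $\sum_j|c_j|=e^{2\nu}$. Truncation subtracts from $\Phi$ a series whose coefficients sum to $\vartheta$, and divides by $1-\vartheta$. Expanding the reciprocal then gives $\sum_j|c_j|\le1/(e^{-2\nu}-\vartheta)$. For the geometric prior $1/\Phi=1+\nu-\nu z$, and the sum is $1+2\nu$. Truncation multiplies this by $(1-\vartheta)/(1-\vartheta z^{N_*+1})$, whose coefficients are nonnegative and sum to one.

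The flat prior needs a separate argument, as $\Phi$ has zeros on the unit circle. If $m_+<|\mu_+|/2$, then (\ref{aff}) is at most $\Psi(\mu)/\sqrt2\le\kappa\Psi(\mu)$ and we are done. Otherwise let $\hat e$ be the direction with variance at least $\sigma^2$, and let $U$ be the set where $\tau(z)>0$ and $|z\cdot\hat e|\le R+2$. The function $\tau_+$ is bounded by the Gaussian smoothing of $\mu_+$, and a unit Gaussian exceeds 2 in magnitude with probability below $0.05$. Hence $\int_U\psi\ge0.9$.

The Berry-Esseen theorem~\cite{ks} states that the distribution function of a sum of $q$ independent, identically distributed terms is within $m_3/(2m_2^{3/2}\sqrt q)$ of its Gaussian approximation. Here $m_2$ and $m_3$ are the absolute central moments of one term, and along $\hat e$ we have $m_2\ge\sigma^2$ and $m_3\le2\rho m_2$. The sum of $q$ sources therefore lies in any given interval of length $2(R+2)$ with probability at most
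\begin{equation}
\frac{2(R+2)}{\sigma\sqrt{2\pi q}}+\frac{2\rho}{\sigma\sqrt q}\le\frac{2.6R}{\sigma\sqrt q}\le\frac12 .
\end{equation}
Thus $\int_UJ^q\psi\le1/2$. Since $\psi-J^q\psi$ integrates to zero, its norm is at least $0.8$. On the other hand,
\begin{equation}
1-z^q=\Phi(z)\,(N_*+1)(1-z)\,\frac{1-z^q}{1-z^{N_*+1}} ,
\end{equation}
and the polynomial multiplying $\Phi$ has coefficients of total magnitude at most $2q$. It follows that $\|A\psi\|_1\ge0.4/q=2\gamma$. This proves (\ref{contract}) for all three priors.

\subsection{Decay of correlations}

Fix $a\le j<b$, and let $H$ be an event determined by $x_a,\dots,x_j$. Put $Y=p(H|S_{ab},x_b)$ and $\bar Y=p(H|S_{ab})$. For $0\le t\le1$, start from the signed measure
\begin{equation}
\mu=(1-t)\,p(H,dx_j,S_{aj})-t\,p(H^c,dx_j,S_{aj}).
\end{equation}
By the Cauchy-Schwarz inequality the integral of $\Psi(\mu)$ over $S_{aj}$ is at most $\sqrt{t(1-t)p(H)}$. Applying $T_{s_j},\dots,T_{s_{b-1}}$ produces the measure $(Y-t)\,p(dx_b,S_{ab})$. Let $F_\pm(t)$ be the conditional means, given $S_{ab}$, of the positive and negative parts of $Y-t$. Using (\ref{contract}) $b-j$ times gives
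\begin{equation}\label{Ft}
\big\langle\sqrt{F_+(t)F_-(t)}\big\rangle\le\kappa^{b-j}\sqrt{t(1-t)p(H)} .
\end{equation}
Since $F_+-F_-=\bar Y-t$, the square root on the left is at least $F_+$ for $t\ge\bar Y$, and at least $F_-$ for $t\le\bar Y$. Moreover
\begin{equation}
\int_0^{\bar Y}F_-\,dt+\int_{\bar Y}^1F_+\,dt=\tfrac12{\rm Var}(Y|S_{ab}).
\end{equation}
Integrating (\ref{Ft}) over $t$, with $\int_0^1\sqrt{t(1-t)}\,dt=\pi/8$, yields
\begin{equation}\label{var}
\big\langle(Y-\bar Y)^2\big\rangle\le\frac\pi4\,\kappa^{b-j}\sqrt{p(H)} .
\end{equation}

To pass from single events to whole distributions we use the fact that an empty cell cuts the chain, a device related to disagreement percolation~\cite{vdb}. Take $a\le c<b$ with $b-c=\ell$. For $1\le i<\ell$ let $H_i$ be the event that $c+i$ is the first empty cell after $c$, and let $H_\ell$ be the event that none of these cells is empty. Then $p(H_i)\le(1-\gamma)^{i-1}$. Define $Y_i$ and $\bar Y_i$ from $H_i$ as above.

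For $i<\ell$, the distribution of $X=(x_a,\dots,x_c)$ given $S_{ab}$ and $H_i$ does not depend on $x_b$. Expanding in the $H_i$, the distance between $p(X|S_{ab},x_b)$ and $p(X|S_{ab})$ is therefore at most
\begin{equation}
\frac12\sum_{i<\ell}|Y_i-\bar Y_i|+\frac12(Y_\ell+\bar Y_\ell).
\end{equation}
By (\ref{var}) and $\kappa^2=(1-\gamma)(1+\gamma)$, its mean is at most
\begin{equation}
\frac{\sqrt\pi}{4}\,\kappa^{(\ell-1)/2}\sum_{i\ge1}(1+\gamma)^{-(i-1)/4}+(1-\gamma)^{\ell-1}.
\end{equation}
Concavity gives $1-(1+\gamma)^{-1/4}\ge(1-2^{-1/4})\gamma$, so the sum is below $6.3/\gamma$. Also $1-\gamma\le\kappa^{1/2}\le e^{-1/\xi}$. We arrive at
\begin{equation}\label{oneside}
\big\langle\Delta[\,p(X|S_{ab},x_b),\,p(X|S_{ab})\,]\big\rangle\le\beta(\ell).
\end{equation}

The prior on $x_a$ played no part, so (\ref{oneside}) also holds when $x_a$ is given. Its mirror image holds as well. Revealing first $x_b$ and then $x_a$ therefore moves the posterior for $x_I$ by a mean distance
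\begin{equation}\label{twoside}
\big\langle\Delta[\,p(x_I|S_{ab},x_a,x_b),\,p(x_I|S_{ab})\,]\big\rangle\le2\beta(\ell).
\end{equation}
An end that lies at the edge of the band is known to be empty, and contributes nothing. The global posterior $p(x_I|s)$ is the average of $p(x_I|S_{ab},x_a,x_b)$ over $p(x_a,x_b|s)$. Since $\Delta$ is convex, Result 1 follows.

For $\nu=1$ we find $\xi\simeq218$ cells with the Poisson prior and $\xi=36$ with the geometric prior. These values cover every waveform and noise model, and may be very conservative for LISA.

At that level of generality the rate is nearly sharp. Let each block be a single number, and let each source add 1 to both of its blocks. Let the noise be the sum of a uniform variable on $(-1/2,1/2)$ and an even integer drawn uniformly from a long range. As that range grows, the data reveal only the parities of $N_k+N_{k+1}$, which fix the parities of all the $N_k$ up to an overall flip. For either untruncated prior $N_k$ is even with probability $[1+\Phi(-1)]/2=(1+\gamma)/2$.

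Take $a=c$ and $L=\ell+1$ even. Exactly half of the $L$ cells are even with probability at least $\kappa^L/\sqrt{2L}$. In that case the two flips are equally likely, and $x_b$ decides between them. In the limit the left side of (\ref{oneside}) is thus at least $\kappa^L/\sqrt{8L}$. No general bound can have a decay length below $1/|\ln\kappa|$, which is asymptotic to $\xi/2$ at high density.

\subsection{Windowed searches}

One consequence applies to any sampler that works on a finite window. Mark the cells $\ell,2\ell,3\ell,\dots$. In a first pass, draw each marked cell $c$ independently from its window posterior, with padding $\ell$. In a second pass, fill in the stretches between marked cells from their conditional posteriors, which are independent.

Under the global posterior, the distribution of a marked cell given the earlier marked cells is again an average of $p(x_c|S_{ab},x_a,x_b)$. By (\ref{twoside}) each draw in the first pass adds at most $2\beta(\ell)$ to the mean error, and the second pass adds nothing. The whole catalog is within a mean distance $2K\beta(\ell)/\ell$ of the global posterior. If the windows are sampled accurately, two parallel passes with
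\begin{equation}
\ell\ge1+\xi\ln\frac{8K}{\gamma\epsilon}
\end{equation}
therefore give a global fit with mean error at most $\epsilon$, however loud the sources are.

\section{Bracketing the Posterior}\label{bracket}

An exact sampler needs error limits that can be checked on the data in hand. From here on we assume (B). Let $\pi_{ab}$ be the posterior for the cells strictly between $a$ and $b$, given $x_a=x_b=\emptyset$. The global posterior is $\pi_{0,K+1}$. Take $a<c\le c'<b$, and let $H$ be the event that the $L_c=c'-c+1$ cells $c,\dots,c'$ hold a specified number of sources, with $p(H)>0$.

For $\ell=4,8,16,\dots$ we form the window with ends $l=\max(a,c-\ell)$ and $r=\min(b,c'+\ell)$. An end that coincides with $a$ or $b$ is held empty, and any other end is called free. Using the grid (\ref{Q}) we compute
\begin{equation}\label{Phat}
\hat P(x_l,x_r)=\frac1{\hat Z}\int1_H\,\hat G\,dp,\qquad\hat Z=\int\hat G\,dp ,
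\end{equation}
for every rounded value of the free ends. The integrals run over the interior cells $l+1,\dots,r-1$. We stop at the first $\ell$ for which the largest and smallest values satisfy
\begin{equation}\label{stop}
\hat P_{\max}\le e^{5\eta}\hat P_{\min}.
\end{equation}
This happens at the latest when no free end remains.

Let $P(x_l,x_r)$ be defined like $\hat P$, with $G$ in place of $\hat G$. By (\ref{round}) the two agree to within a factor $e^{2\eta}$. Since $\pi_{ab}(H)$ is an average of $P$ over the free ends, every data set obeys
\begin{equation}\label{brack}
e^{-2\eta}\hat P_{\min}\le\pi_{ab}(H)\le e^{2\eta}\hat P_{\max}.
\end{equation}

We now bound the cost. Suppose that the right end $r=c'+\ell$ is free. It affects $P$ only through the kernel
\begin{equation}
V(x_{c'},x_r)=\int g_{c'}(x_{c'},x_{c'+1})\,g_{r-1}(x_{r-1},x_r)\,dw ,
\end{equation}
where $w=p(x_{c'+1},x_{r-1}|S_{c'+1,r-1})$. Let $\delta$ be the distance between $w$ and the product of its two marginals. Equation (\ref{oneside}) gives $\langle\delta\rangle\le\beta(\ell-2)$.

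The integrand lies between $e^{-E}$ and $e^E$, where $E=E_{c'}+E_{r-1}$. Replacing $w$ by the product of its marginals shows that
\begin{equation}
V=V_1(x_{c'})V_2(x_r)(1+\zeta),\qquad|\zeta|\le e^{2E}\delta .
\end{equation}
If $e^{2E}\delta\le\eta/10$, a change of $x_r$ alters $P$ by at most the factor $[(10+\eta)/(10-\eta)]^2\le e^{\eta/2}$. The left end is treated in the same way. When this condition holds at each free end, $P$ varies by at most $e^\eta$, and (\ref{stop}) is met.

A unit Gaussian vector satisfies $|n_k|\le\sqrt W+y$ except with probability $e^{-y^2/2}$. Set $\bar E=R(2R+\sqrt W)$ and $y=\ell/(8R\xi)$. If the noise bound holds in both blocks, then $2E\le4\bar E+\ell/(2\xi)$. Applying Markov's inequality to $\delta$ and adding the two ends, (\ref{stop}) fails at padding $\ell$ with probability at most
\begin{equation}\label{fail}
4\exp\Big(-\frac{\ell^2}{128R^2\xi^2}\Big)+\frac{170}{\gamma\eta}\exp\Big(4\bar E-\frac{\ell}{2\xi}\Big).
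\end{equation}
Define
\begin{equation}\label{l0}
\ell_0=4\xi\Big(4\bar E+\ln\frac{170}{\gamma\eta}\Big).
\end{equation}
For $\ell\ge\ell_0$ the expression (\ref{fail}) is at most $5e^{-\ell/\ell_0}$. For smaller $\ell$ that quantity exceeds one, so it bounds the failure probability in all cases. The padding needed thus grows only as $\rho^2$.

A stage with window length $L\le2\ell+L_c$ costs $O[WN_*L^2(2Q)^{3D}]$, allowing for a running count of the sources in the matrix products. The moments of the chi-squared distribution give $\langle|n_k|^{6D}\rangle\le(W+6D)^{3D}$. By (\ref{Q}) and Minkowski's inequality, the root mean square cost of the stage is at most a constant times
\begin{equation}
WN_*L^2\Big[\frac{4\Lambda LR}{\eta}\big(2R+\sqrt{W+6D}\big)\Big]^{3D}.
\end{equation}
The stage is reached with probability at most $5e^{-\ell/(2\ell_0)}$. We apply the Cauchy-Schwarz inequality to each stage, and use
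\begin{equation}
\sum_\ell L^{3D+2}e^{-\ell/(4\ell_0)}\le[O(DL_c\ell_0)]^{3D+3}.
\end{equation}
Since $\ell_0$ is bounded by a fixed power of $\Omega/\eta$, the result is
\begin{equation}\label{bcost}
\langle\text{cost of a bracket}\rangle\le(\Omega L_c/\eta)^{O(D)},
\end{equation}
whatever the values of $a$, $b$ and $K$.

\section{Splitting and Merging}\label{merge}

If the middle cell of a segment is forced to be empty, the two halves become independent and can be sampled separately. The constraint can then be removed by redrawing a window around the middle cell and applying a rejection test. Recursive rejection is an established idea~\cite{huber}, and the factor $\hat P_{\min}/\hat P$ below is adapted from the Bayes filter of Feng, Guo and Yin~\cite{fgy}. Our test also removes the grid error, so no integral of the true likelihood is ever needed.

If $b=a+1$ there is nothing to draw from $\pi_{ab}$. Otherwise define the midpoint, height and tolerance of the segment by
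\begin{equation}
m=\Big\lfloor\frac{a+b}2\Big\rfloor,\quad j=\lceil\log_2(b-a)\rceil,\quad\eta=\frac1{15j^2}.
\end{equation}
Run the procedure of \S\ref{bracket} for the event $H=\{x_m=\emptyset\}$. This fixes a window $(l,r)$, a grid and a table $\hat P$. Then make the following attempt.
\begin{enumerate}
\item Draw independently from $\pi_{am}$ and $\pi_{mb}$ by recursion. Join the results with $x_m=\emptyset$ to form a catalog $x$.
\item Form $x'$ from $x$ by redrawing the interior cells of the window, with density $\hat G(x')/\hat Z$ relative to the prior.
\item Return $x'$ with probability
\begin{equation}\label{alpha}
\alpha=e^{-2\eta}\,\frac{\hat P_{\min}}{\hat P(x_l,x_r)}\,\frac{G(x')}{\hat G(x')}\,\frac{\hat G(x)}{G(x)} .
\end{equation}
Otherwise discard both catalogs and begin a new attempt.
\end{enumerate}
Equations (\ref{round}) and (\ref{stop}) give
\begin{equation}\label{arange}
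e^{-9\eta}\le\alpha\le1 .
\end{equation}

We prove exactness by induction on $b-a$. Write $\prod_{k=a}^{b-1}g_k=G_{\rm out}G$, where $G_{\rm out}$ does not involve the interior of the window, and let $Z_{ab}$ be the normalizing integral of $\pi_{ab}$. By the induction hypothesis step 1 draws from $\pi_{ab}$ conditioned on $H$. The joint density for drawing $x$, drawing $x'$ and accepting is
\begin{align}
&\frac{1_H(x)\,G_{\rm out}G(x)}{Z_{ab}\,\pi_{ab}(H)}\,\frac{\hat G(x')}{\hat Z}\,\alpha\nonumber\\
&\quad=\frac{e^{-2\eta}\hat P_{\min}}{\pi_{ab}(H)}\;\frac{G_{\rm out}G(x')}{Z_{ab}}\;\frac{1_H(x)\,\hat G(x)}{\hat Z\,\hat P(x_l,x_r)} .
\end{align}
By (\ref{Phat}) the last factor integrates to one over the discarded interior cells of $x$. The middle factor is the density of $\pi_{ab}$, and the first is a constant. An accepted catalog therefore has exactly the distribution $\pi_{ab}$, and an attempt succeeds with probability
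\begin{equation}\label{abar}
\bar\alpha=e^{-2\eta}\hat P_{\min}/\pi_{ab}(H).
\end{equation}

Now hold the data fixed. A call on a segment makes $1/\bar\alpha\le e^{9\eta}$ attempts on average, and each attempt calls each half once. Heights strictly decrease down the recursion. The expected number of attempts made on any one segment during the whole run is therefore at most
\begin{equation}\label{e}
\exp\Big(\sum_{j\ge1}\frac9{15j^2}\Big)=e^{\pi^2/10}<3 .
\end{equation}
Each cell is the midpoint of one segment. For any data, a global draw thus takes fewer than $3K$ rejection tests on average, and the algorithm halts with probability one.

Apart from its recursive calls, an attempt touches only its window, and costs no more than a constant times its bracket. Segments of height $j$ do not overlap and are longer than $2^{j-1}$, so there are at most $(K+1)2^{1-j}$ of them. Averaging over the data with (\ref{bcost}), the total cost is at most
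\begin{equation}
(K+1)\sum_{j\ge1}2^{1-j}(15j^2\Omega)^{O(D)}\le K\,\Omega^{O(D)} .
\end{equation}
Here we used $\sum_j2^{-j}j^n\le[O(n)]^{n+1}$ and $\Omega\ge2D$. This proves Result 2. Repeated runs give independent draws, in which every mode of the posterior appears with its correct weight.

\section{Model Selection}\label{bayes}

The Laplace approximation used in Ref.~\cite{cc} presumes a single dominant mode, which blended sources need not have. The brackets avoid this assumption. Let $H_N$ be the hypothesis that a given range of $L_c$ cells holds $N$ sources. With all other sources in the band marginalized, the Bayes factor between two such hypotheses is
\begin{equation}
B_{NN'}=\frac{p(H_N|s)}{p(H_{N'}|s)}\,\frac{p(H_{N'})}{p(H_N)} .
\end{equation}
Apply (\ref{brack}) to each hypothesis with $a=0$, $b=K+1$ and $\eta=\epsilon/18$, where $\epsilon\le1$. Each bracket has logarithmic width at most $9\eta$. We obtain an interval of width $\epsilon$ that is certain to contain $\ln B_{NN'}$, however large the odds. By (\ref{bcost}) the mean cost is $(\Omega L_c/\epsilon)^{O(D)}$, which does not depend on $K$.

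The sampler also gives the evidence $Z_{0,K+1}$ for the whole galactic model relative to pure noise. For each segment
\begin{equation}
\pi_{ab}(x_m=\emptyset)\,Z_{ab}=p_m(\emptyset)\,Z_{am}Z_{mb},
\end{equation}
and $Z_{a,a+1}=1$. Combining this with (\ref{abar}) gives
\begin{equation}
Z_{0,K+1}=\prod_{\rm segments}\frac{p_m(\emptyset)\,e^{2\eta}\,\bar\alpha}{\hat P_{\min}} .
\end{equation}
For a segment of height $j$, replace $\bar\alpha$ by the mean of (\ref{alpha}) over $I_j=\lceil10(K+1)2^{-j/2}/\epsilon^2\rceil$ fresh attempts. The factors are independent, so their product is unbiased.

By (\ref{arange}) we have $1/2\le\alpha\le1$, so each factor has relative variance at most $1/I_j$. Summed over all segments this is below $\epsilon^2/2$. The relative variance of the product is then at most $e^{\epsilon^2/2}-1\le\epsilon^2$. One attempt on every segment of a given height costs $O(CK)$ on average, and $\sum_jI_j=O(K/\epsilon^2)$. The evidence is therefore found with relative standard error $\epsilon$ at mean cost $O(CK^2/\epsilon^2)$.

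\section{Conclusion}\label{conclude}

The linear scaling anticipated by Cornish and Crowder can be attained, with exact draws and an unknown number of sources. This is possible because source confusion has a finite range that does not grow with the loudness of the sources. Our proof concerns a new algorithm, and says nothing about the mixing time of any existing MCMC code.

The sampler has not been implemented, and as written it could not compete with current pipelines. For $d=7$ and $N_*=4$ the exponent in (\ref{res2}) is a multiple of 28, because every catalog for a cell is enumerated. Result 1 and the two-pass scheme involve no such enumeration, and can be used with any local sampler. A natural next step is to replace the uniform grid by an adaptive one, since the merging step needs only a tractable $\hat G$ that obeys (\ref{round}).

The model also has limits. It neglects spectral leakage beyond neighboring blocks, data gaps, and broadband sources such as massive black hole binaries. Population parameters shared between cells are held fixed, and Result 2 takes the noise level as known. Exactness of the draws and validity of the brackets hold for any data, while the bounds on running time and windowing error are averages over galaxies drawn from the prior. Whether the range of source confusion remains finite when these assumptions are relaxed is an open question.

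\end{document}
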